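\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Two-Way Communication and the Quantum Deficit\\ of Separable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularized two-way quantum deficit is the work per copy that is lost when two parties who share many copies of a state can communicate only classically. It is shown to be positive for almost every separable state, in all local dimensions and with no limit on the number of rounds. This proves, in the asymptotic two-way setting, the conjecture that a deficit can occur without entanglement. In particular, the deficit is not the regularized relative entropy of entanglement. The main tool is a single-letter necessary condition: a state of zero deficit is a mixture of states that remain product states under its modular flow.

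For two qubits the deficit is shown to vanish if, and only if, the state is classical on one side. In local dimension $d$, where no deficit exceeds $\log d$, separable states of deficit $\log d-O(\log\log d)$ are constructed. The same positivity results and lower bounds hold for the difference between the quantum mutual information and the two-way distillable common randomness.
\end{abstract}

\section{Introduction}\label{sec:intro}

We prove that almost every separable state has a positive regularized two-way \emph{quantum deficit} (Theorem~\ref{th:main} and Corollary~\ref{co:generic}). The deficit was introduced by Oppenheim, Horodecki, Horodecki, and Horodecki \cite{OHHH02}. It compares the purity, or equivalently the work, that two parties can extract from a shared state with and without a quantum link. It was conjectured in \cite{OHHH02,H03} that the deficit can be positive for states that are not entangled; see also \cite{SS02}. This is known for a single copy \cite{H05}, and for many copies if the communication is one-way \cite{SS02,H05,D05}.

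For many copies and two-way communication, the deficit is at least the regularized relative entropy of entanglement \cite{H05}, which vanishes on separable states. Converse bounds based on semidefinite programming were given in \cite{SHH04} and, for the related task of distilling common randomness \cite{DW04}, in \cite{LRWW23}. To our knowledge, none of these bounds has been shown to force a loss for a separable state. It has therefore remained open whether, asymptotically, the deficit measures anything other than entanglement.

Two recent results indicate where the difficulty lies. Wilde \cite{W26} showed that two rounds yield more common randomness than one for every nontrivial qubit isotropic state, including the separable ones. Hence one-way converses do not carry over. Rossetti, Mancini, Winter, and Schindler \cite{RMWS25} characterized the states whose entropy is attained exactly by a separable measurement. Such a criterion can exclude a loss of exactly zero at each blocklength, but it does not show that the loss grows linearly in the blocklength.

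Our findings hold for collective operations and any finite number of rounds:
\begin{itemize}
\item A state $\rho$ of zero deficit is a mixture of states $\omega$ for which $\rho^{it}\omega\rho^{-it}$ is a product state for all real $t$ (Theorem~\ref{th:main}). Almost no state has this property (Corollary~\ref{co:generic}).
\item A two-qubit state has zero deficit if, and only if, it is classical on one side (Theorem~\ref{th:qubits}).
\item The deficit of a separable state can be almost as large as that of a maximally entangled state (Theorem~\ref{th:large}).
\end{itemize}

The proof of Theorem~\ref{th:main} combines two known techniques. The first is Hirschman's refinement of the three-lines theorem \cite{Hir52}; see \cite{SBT17} for other uses in quantum information. The second is the removal of correlations by conditioning on a few measured systems \cite{RT12,BH16}. For Theorem~\ref{th:qubits} we also use that local measurements cannot do better on a separable state than on its partial transpose, an observation familiar from the comparison of parallel and antiparallel spins \cite{GP99}.

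The states in Theorem~\ref{th:large} are mixtures of random product states, in the spirit of the locking constructions of \cite{HLSW04}. Unpublished work of Leung and Winter, as reported in \cite{AHH09}, shows that such ensembles hide their label from protocols with a constant number of rounds, and it conjectures the same for unlimited rounds. Our proof establishes the unlimited-round statement for a variant of their ensemble.

After fixing notation below, we define the two distillation tasks in Section~\ref{sec:model} and reduce both to a testing problem. Section~\ref{sec:zero} studies when the deficit vanishes, and Section~\ref{sec:large} how large it can be. The longer proofs are in the appendices.

\subsection{Notation and Preliminaries}

All Hilbert spaces are finite-dimensional, and logarithms are natural. We write $\one$ for the identity, $S(\cdot)$ for the von Neumann entropy, $D(\cdot\|\cdot)$ for the relative entropy, $h_{\mathrm b}(\cdot)$ for the binary entropy, and $x_+$ for $\max\{x,0\}$. The mutual information of a bipartite state is $I(\rho)=S(\rho_A)+S(\rho_B)-S(\rho)$, and $E(\psi)$ is the entanglement entropy of a bipartite pure state. The partial transpose of $X$ is $X^\Gamma$. An operator is \emph{separable} if it is a sum of operators $\alpha\otimes\beta$ with $\alpha,\beta\geq0$. Powers of a state $\rho$ are taken on its support, and $\omega\mapsto\rho^{it}\omega\rho^{-it}$ is called the \emph{modular flow} of $\rho$.

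We use standard facts from \cite{Wilde17} without further reference. In particular, the $\delta$-typical projector $P$ of $\rho^{\otimes n}$ satisfies $P\leq e^{n(S(\rho)+\delta)}\rho^{\otimes n}$ and $\Tr P\rho^{\otimes n}\to1$, and
\begin{equation}\label{eq:schumacher}
0\leq T\leq\one\ \text{ and }\ \Tr T\rho^{\otimes n}\geq\tfrac12
\quad\Longrightarrow\quad \Tr T\geq e^{n(S(\rho)-o(1))}.
\end{equation}
The next lemma is from \cite{Hir52}. Its vector-valued form follows from the scalar one by taking the inner product with a unit vector.

\begin{lemma}[Hirschman]\label{le:hirschman}
Let $b>1$, and let $F$ be an entire vector-valued function that is bounded on the strip $0\leq\operatorname{Re}z\leq b$. For every real $t$,
\[
\log\|F(1+it)\|\leq\int_{\mathbb R}k_-(y-t)\log\|F(iy)\|\,dy+\int_{\mathbb R}k_+(y-t)\log\|F(b+iy)\|\,dy,
\]
where
\[
k_\pm(y)=\frac{\sin(\pi/b)}{2b\,[\cosh(\pi y/b)\pm\cos(\pi/b)]},\qquad \int k_-=1-\frac1b,\qquad\int k_+=\frac1b.
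\]
\end{lemma}

\section{Distillation Model}\label{sec:model}

Alice and Bob share copies of a state $\rho$ on $\cH=\cH_A\otimes\cH_B$, where the local dimensions are $d_A,d_B\geq2$. They use local operations and classical communication (LOCC). Each protocol has finitely many rounds and outcomes, but both numbers may grow arbitrarily with the number of copies.

\underline{Purity:} A \emph{closed} protocol \cite{H05} is composed of local unitaries and of transmissions of a subsystem, in either direction, through a completely dephasing channel. We also allow local pure ancillas, which can only lower the deficit. If $\rho'$ denotes the output of the protocol, then the deficit and its regularization are
\[
\Delta(\rho)=\inf\bigl\{S(\rho'_A)+S(\rho'_B)\bigr\}-S(\rho),\qquad
\Delta^\infty(\rho)=\inf_{m\geq1}\frac1m\Delta(\rho^{\otimes m}).
\]

\underline{Common randomness:} Consider an LOCC protocol on $\rho^{\otimes n}$ with at most $L_n$ possible message sequences, after which Alice and Bob output $M,M'\in\{1,\ldots,N_n\}$. We require that the total-variation distance between $(M,M')$ and a pair of equal uniform variables tend to zero. The two-way distillable randomness $R(\rho)$ is the supremum of $\limsup_n\frac1n\log(N_n/L_n)$ over such sequences of protocols \cite{DW04,LRWW23}.

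\underline{Tests:} In an LOCC measurement we may assume that all outcomes are announced. Each transcript $\theta$ then has a measurement operator of the form $\alpha_\theta\otimes\beta_\theta$. An \emph{LOCC test} $T$ is the sum of these operators over a set of accepted transcripts, so both $T$ and $\one-T$ are separable. The \emph{testing gap} $G(\rho)$ is the infimum of all $g$ such that, for infinitely many $n$, some LOCC test $T$ on $\cH^{\otimes n}$ satisfies
\begin{equation}\label{eq:test}
\Tr T\rho^{\otimes n}\geq\tfrac12\qquad\text{and}\qquad\Tr T\leq e^{n(S(\rho)+g)}.
\end{equation}
By \eqref{eq:schumacher} the gap is nonnegative. It bounds the loss in both tasks:

\begin{proposition}[Reduction to testing]\label{pr:reduction}
Every state satisfies
\[
\Delta^\infty(\rho)\geq G(\rho)\qquad\text{and}\qquad I(\rho)-R(\rho)\geq G(\rho).
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:reduction}.
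\end{proof}

\section{States of Zero Deficit}\label{sec:zero}

\subsection{Necessary Conditions}

Let $\cP(\rho)$ be the set of states $\omega$ whose support is contained in that of $\rho$ and for which
\begin{equation}\label{eq:orbit}
\omega(t)=\rho^{it}\omega\rho^{-it}
\end{equation}
is a product state $\alpha(t)\otimes\beta(t)$ for every real $t$.

\begin{theorem}[Modular flow]\label{th:main}
If $G(\rho)=0$, then $\rho$ is a convex combination of elements of $\cP(\rho)$. In particular, this is so if $\Delta^\infty(\rho)=0$ or $R(\rho)=I(\rho)$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

We outline the argument. Decompose a test that satisfies \eqref{eq:test} into product vectors $v$, and consider the vectors $(\rho^{z/2})^{\otimes n}v$ as functions of a complex parameter $z$. For small imaginary $z$ they essentially lie in a subspace that carries little entanglement, because each factor is close to the identity. If $g$ is small, then the constraints on $\Tr T$ and on $\|T\|$ are almost tight for interpolation, and Lemma~\ref{le:hirschman} extends this confinement to $z=1+it$. We obtain an ensemble of $n$-copy states that has average marginal close to $\rho$ and stays weakly entangled under the modular flow. Conditioning on measurements of some of the copies turns it into an ensemble of single-copy states that stay close to product states.

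The condition in Theorem~\ref{th:main} is restrictive:

\begin{corollary}[Almost every state]\label{co:generic}
Let $\rho$ be invertible, and suppose that it commutes with no projector $P_A\otimes P_B$ other than $0$ and $\one$. Then
\begin{equation}\label{eq:strict}
\Delta^\infty(\rho)>0\qquad\text{and}\qquad R(\rho)<I(\rho).
\end{equation}
The states that violate this assumption form a set of Lebesgue measure zero.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

The separable states have positive volume \cite{ZHSL98}, and hence almost all of them satisfy \eqref{eq:strict}. Their relative entropy of entanglement is zero, so $\Delta^\infty$ differs from the regularized relative entropy of entanglement in every dimension.

A second necessary condition is elementary:

\begin{proposition}[Partial transpose]\label{pr:transpose}
If $\rho^\Gamma\geq0$, then $G(\rho)\geq S(\rho^\Gamma)-S(\rho)$.
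\end{proposition}

\begin{proof}
Let $T$ be an LOCC test satisfying \eqref{eq:test}. Since $T$ and $\one-T$ are separable, $0\leq T^\Gamma\leq\one$. Moreover, $\Tr T^\Gamma=\Tr T$ and $\Tr T^\Gamma(\rho^\Gamma)^{\otimes n}=\Tr T\rho^{\otimes n}$. The claim follows from \eqref{eq:schumacher} applied to $T^\Gamma$ and $\rho^\Gamma$.
\end{proof}

Neither condition implies the other, as the following examples show.

\begin{example}[Two nonorthogonal product states]\label{ex:two}
Let $\rho=\frac12\proj{00}+\frac12\proj{{+}{+}}$. Since $\rho^\Gamma=\rho$, Proposition~\ref{pr:transpose} gives nothing. The only product states on the support of $\rho$ are $\proj{00}$ and $\proj{{+}{+}}$. By continuity, an element of $\cP(\rho)$ would have to be one of these and be fixed by the flow. Neither commutes with $\rho$. Hence $\cP(\rho)$ is empty, and \eqref{eq:strict} holds.
\end{example}

\begin{example}[Parallel spins]\label{ex:triplet}
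Let $\rho$ be the normalized projector onto the symmetric subspace of two qubits. It is a mixture of states $\proj a\otimes\proj a$, all of which are fixed by the flow, so Theorem~\ref{th:main} gives nothing. The eigenvalues of $\rho^\Gamma$ are $\frac12,\frac16,\frac16,\frac16$, and Propositions~\ref{pr:reduction} and \ref{pr:transpose} yield $\Delta^\infty(\rho)\geq\frac12\log\frac43$, which is more than $0.2$ bits.
\end{example}

\subsection{Two Qubits}

For two qubits the two conditions together are also sufficient. We call a two-qubit state \emph{classical on one side} if it commutes with $P\otimes\one$ or with $\one\otimes P$ for some rank-one projector $P$.

\begin{theorem}[Two qubits]\label{th:qubits}
For $d_A=d_B=2$ the following are equivalent: 1)~$\Delta^\infty(\rho)=0$; 2)~$R(\rho)=I(\rho)$; 3)~$G(\rho)=0$; and 4)~$\rho$ is classical on one side.
\end{theorem}

\begin{proof}
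Assume 4). The classical qubit passes unchanged through a dephasing channel, which gives 1). Measuring it gives 2) by the one-way coding theorem of \cite{DW04}, according to which the Holevo information between a measurement outcome and the other system is an achievable rate. By Proposition~\ref{pr:reduction}, each of 1) and 2) implies 3). That 3) implies 4) is proved in Appendix~\ref{app:qubits}.
\end{proof}

Thus, although interaction can reduce the loss for two qubits \cite{W26}, it eliminates the loss only for states for which a single message already does.

\begin{remark}[What remains open]
Theorem~\ref{th:main} gives no explicit lower bound on the deficit, and beyond two qubits we do not characterize the states of zero deficit. In particular, our conditions do not decide the case of mixtures of the nine product states of \cite{B99}, which were the candidates originally suggested in \cite{OHHH02,H03}. These mixtures have optimal separable tests, and both of our conditions use only that $T$ and $\one-T$ are separable.
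\end{remark}

\section{How Large the Deficit Can Be}\label{sec:large}

Let $d_A=d_B=d$. Alice can send her whole system through the dephasing channel, which raises the entropy by at most $\log d$. Hence $\Delta^\infty\leq\log d$ for all states. Separable states come close to this bound:

\begin{theorem}[Nearly maximal deficit]\label{th:large}
There exist separable states $\rho_d$ on $\mathbb C^d\otimes\mathbb C^d$ such that, as $d\to\infty$,
\[
\min\bigl\{\Delta^\infty(\rho_d),\,I(\rho_d)\bigr\}\geq\log d-O(\log\log d)
\qquad\text{and}\qquad R(\rho_d)=O(\log\log d).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

Unlike the results of Section~\ref{sec:zero}, this one uses that the parties take turns. Both hold the same random vector from a list of slightly more than $d$ candidates. The likelihood of each candidate is a product of two martingales, one per party, and each round changes only one of them. Neither martingale can become large for many candidates. A stopping argument then shows that the transcript reveals little about the vector, however many rounds are used.

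\appendix

\section{Proof of Proposition~\ref{pr:reduction}}\label{app:reduction}

\subsection{Purity}

Let $\Lambda$ be a closed protocol on $m$ copies, and let $\rho'=\Lambda(\rho^{\otimes m})$. Unitaries and dephasing preserve the identity, and appending a pure ancilla maps it to a projector. Hence $\Lambda(\one)\leq\one$. Let $P_A$ and $P_B$ be the $\delta$-typical projectors of $(\rho'_A)^{\otimes k}$ and $(\rho'_B)^{\otimes k}$. Then $T=(\Lambda^{\otimes k})^\dagger(P_A\otimes P_B)$ is an LOCC test on $mk$ copies. Its acceptance probability tends to one as $k\to\infty$, and
\[
\Tr T\leq\Tr P_A\otimes P_B\leq e^{k(S(\rho'_A)+S(\rho'_B)+2\delta)}.
\]
Consequently, $mG(\rho)\leq S(\rho'_A)+S(\rho'_B)-mS(\rho)+2\delta$. Since $\delta$, $\Lambda$, and $m$ are arbitrary, $G(\rho)\leq\Delta^\infty(\rho)$.

\subsection{Common Randomness}

Fix a sequence of distillation protocols, and drop the index $n$ from $N_n$ and $L_n$. Let $p(\ell,m,m')$ and $q(\ell,m,m')$ be the laws of the message sequence and the two outputs on the inputs $\rho^{\otimes n}$ and $(\rho_A\otimes\rho_B)^{\otimes n}$, respectively. The measurement operator of $(\ell,m,m')$ has the form $\alpha_{\ell m}\otimes\beta_{\ell m'}$, so $q(\ell,m,m')=a_{\ell m}b_{\ell m'}$ with nonnegative factors.

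Let $\mathcal G$ be the set of triples $(\ell,m,m)$ for which $p(M=m)\leq2/N$. Then $p(\mathcal G)\to1$, and
\[
\sum_{\mathcal G}\sqrt{pq}
\stackrel{(a)}\leq\sqrt{\frac2N}\sum_{\ell,m}\sqrt{a_{\ell m}b_{\ell m}}
\stackrel{(b)}\leq\sqrt{\frac2N}\sum_\ell\sqrt{q(\ell)}
\stackrel{(c)}\leq\sqrt{\frac{2L}N},
\]
where $(a)$ holds by the definition of $\mathcal G$; and $(b)$ and $(c)$ follow from the Cauchy--Schwarz inequality. By Markov's inequality, the triples in $\mathcal G$ with $q>32(L/N)p$ have $p$-probability at most $1/4$. Let $T$ be the LOCC test that accepts the other triples in $\mathcal G$. Then
\[
\Tr T\rho^{\otimes n}\geq\tfrac34-o(1)\qquad\text{and}\qquad\Tr T(\rho_A\otimes\rho_B)^{\otimes n}\leq32L/N.
\]
Let $P$ be the tensor product of the $\delta$-typical projectors of $\rho_A^{\otimes n}$ and $\rho_B^{\otimes n}$. The operator $PTP$ is an LOCC test. By the gentle measurement lemma it accepts $\rho^{\otimes n}$ with probability at least $\frac34-o(1)$, and
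\[
\Tr PTP=\Tr TP\leq32\,(L/N)\,e^{n(S(\rho_A)+S(\rho_B)+2\delta)}.
\]
It follows that $G(\rho)\leq I(\rho)-R(\rho)$.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Write $S=S(\rho)$, and let $\Pi_0$ be the projector onto the kernel of $\rho$. For an ensemble $\{p_j,\psi_j\}$ of pure states on $\cH^{\otimes n}$, the \emph{average marginal} $\bar\omega$ is the mean of the $n$ single-copy marginals of $\sum_jp_j\proj{\psi_j}$. Entanglement always refers to the cut between $\cH_A^{\otimes n}$ and $\cH_B^{\otimes n}$.

\subsection{From Tests to Weakly Entangled Ensembles}

\begin{lemma}\label{le:ensemble}
Suppose that $G(\rho)=0$, and let $\eta>0$. There exist $\gamma>0$ and, for infinitely many $n$, an ensemble $\{p_j,\psi_j\}$ on $\cH^{\otimes n}$ such that $\|\bar\omega-\rho\|_1\leq\eta$ and
\[
\sum_jp_jE\bigl(U_t^{\otimes n}\psi_j\bigr)\leq\eta n,\qquad|t|\leq1,
\]
where $U_t$ is the unitary $\rho^{it/2}+\gamma^{it}\Pi_0$.
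\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac12)$ with $h_{\mathrm b}(\delta)+2\delta\log d_A\leq\eta/2$. Let $\gamma\in(0,1/e)$ be so small that $\gamma^2$ does not exceed the least positive eigenvalue of $\rho$; we shall decrease $\gamma$ further below. Put $\sigma=\rho+\gamma^2\Pi_0$, so that $U_t=\sigma^{it/2}$. Then
\begin{equation}\label{eq:sigma}
\|\log\sigma\|\leq2\log\frac1\gamma,\qquad
\log\Tr\sigma\leq C\gamma^2,\qquad
\log\Tr\sigma^{1+\gamma}\leq-\gamma S+C\gamma^2,
\end{equation}
where $C$ depends only on $\rho$, and where the last bound follows from the Taylor expansion of $\Tr\rho^{1+\gamma}$.

For infinitely many $n$ there is an LOCC test $T$ satisfying \eqref{eq:test} with $g=\gamma$. Write $T=\sum_jc_j\proj{v_j}$ with $c_j>0$ and unit vectors $v_j=a_j\otimes b_j$. Let $\cA_j\subseteq\cH_A^{\otimes n}$ be spanned by the vectors $Oa_j$, where $O$ ranges over the operators that act on at most $\delta n$ of Alice's $n$ systems. Then
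\begin{equation}\label{eq:dim}
\dim\cA_j\leq\sum_{k\leq\delta n}\binom nkd_A^{2k}\leq e^{\eta n/2}.
\end{equation}
Let $P_j$ be the projector onto $\cA_j\otimes\cH_B^{\otimes n}$, and define
\[
F(z)=\bigoplus_j\sqrt{c_j}\,(\one-P_j)\bigl(\sigma^{z/2}\bigr)^{\otimes n}v_j.
\]
This function is entire and bounded on vertical strips. We bound it on the boundary of the strip of width $b=1+\gamma$. For all real $y$,
\begin{align}
\|F(iy)\|^2&\leq\Tr T\leq e^{n(S+\gamma)},\label{eq:left}\\
\|F(b+iy)\|^2&\leq\Tr T(\sigma^b)^{\otimes n}\leq e^{n(-\gamma S+C\gamma^2)},\label{eq:right}
\end{align}
where \eqref{eq:right} uses $T\leq\one$ and \eqref{eq:sigma}.

Near $y=0$ we can improve \eqref{eq:left}. Let $r=\delta/(2e\log(1/\gamma))$, which is less than $1$. For $|y|\leq r$ the operator $Y=\sigma^{iy/2}-\one$ has norm at most $\delta/(2e)$. Expand $(\one+Y)^{\otimes n}$. Each term with at most $\delta n$ factors $Y$ maps $v_j$ into the range of $P_j$. The norms of the other terms sum to at most
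\[
\sum_{k>\delta n}\binom nk\|Y\|^k\leq e^{-\delta n}\bigl(1+e\|Y\|\bigr)^n\leq e^{-\delta n/2}.
\]
Hence,
\begin{equation}\label{eq:near}
\|F(iy)\|^2\leq e^{n(S+\gamma-\delta)},\qquad|y|\leq r.
\end{equation}

Now let $|t|\leq1$. Since $\sin(\pi/b)=\sin(\pi\gamma/b)\geq\gamma$, we have $k_-(y-t)\geq c_0\gamma$ for $|y|\leq r$, where $c_0=1/(4\cosh2\pi+4)$. Therefore,
\begin{align}
\frac1n\log\|F(1+it)\|^2
&\stackrel{(a)}\leq\frac\gamma b(S+\gamma)+\frac1b\bigl(-\gamma S+C\gamma^2\bigr)-\delta\int_{-r}^rk_-(y-t)\,dy\nonumber\\
&\stackrel{(b)}\leq(1+C)\gamma^2-\frac{c_0\delta^2\gamma}{e\log(1/\gamma)},\label{eq:exponent}
\end{align}
where $(a)$ follows from Lemma~\ref{le:hirschman} and \eqref{eq:left}--\eqref{eq:near}; and $(b)$ holds because the terms in $S$ cancel and by the bound on $k_-$. We choose $\gamma$ so small that \eqref{eq:exponent} is negative. Then $\|F(1+it)\|\to0$ as $n\to\infty$, uniformly in $|t|\leq1$.

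Let $Z=\Tr T\sigma^{\otimes n}$, which is at least $\frac12$. Define probabilities $p_j$ and unit vectors $\psi_j$ by
\[
\sqrt{Zp_j}\,\psi_j=\sqrt{c_j}\,\bigl(\sigma^{1/2}\bigr)^{\otimes n}v_j.
\]
With $q_j(t)=\|(\one-P_j)U_t^{\otimes n}\psi_j\|^2$ we have $\sum_jp_jq_j(t)\leq2\|F(1+it)\|^2$. Pinching Alice's marginal with respect to $\cA_j$ and its orthogonal complement cannot lower its entropy, so
\[
E\bigl(U_t^{\otimes n}\psi_j\bigr)\leq\log2+\log\dim\cA_j+q_j(t)\,n\log d_A.
\]
By \eqref{eq:dim}, the average over $j$ is at most $\eta n$ for large $n$.

It remains to locate $\bar\omega$. Let $\Omega=\sum_jp_j\proj{\psi_j}$ and $\hat\sigma=\sigma/\Tr\sigma$. Since $T\leq\one$, we have $\Omega\leq2\sigma^{\otimes n}$. Hence,
\[
nD(\bar\omega\|\hat\sigma)\stackrel{(a)}\leq D\bigl(\Omega\|\hat\sigma^{\otimes n}\bigr)\stackrel{(b)}\leq\log2+nC\gamma^2,
\]
where $(a)$ holds because entropy is subadditive and concave; and $(b)$ follows from \eqref{eq:sigma} and the operator monotonicity of the logarithm. As $\hat\sigma\to\rho$ for $\gamma\to0$, Pinsker's inequality gives $\|\bar\omega-\rho\|_1\leq\eta$ if $\gamma$ is small and $n$ is large.
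\end{proof}

\subsection{Single-Letterization}

Fix informationally complete measurements on $\cH_A$ and $\cH_B$ with finite outcome sets $\mathcal X$ and $\mathcal Y$. For a state $\omega$ on $\cH$, let $f(\omega)$ be the mutual information between the two outcomes. The function $f$ is continuous and nonnegative, and it vanishes exactly on the product states.

For a single unitary, the next lemma is a conditioning argument as in \cite{RT12,BH16}. We need one decomposition that works for several unitaries at once, and to obtain it we condition on a sequence of increasing scales.

\begin{lemma}\label{le:single}
For every integer $m\geq1$ and every $\xi>0$ there exist $\eta>0$ and $n_0$ with the following property. Let $V_1,\ldots,V_m$ be unitaries on $\cH$, let $n>n_0$, and let $\{p_j,\psi_j\}$ be an ensemble on $\cH^{\otimes n}$ satisfying $\sum_jp_jE(V_\ell^{\otimes n}\psi_j)\leq\eta n$ for every $\ell$. Then there is a random state $\omega$ on $\cH$ such that
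\[
\Ex\,\omega=\bar\omega\qquad\text{and}\qquad\Ex f\bigl(V_\ell\,\omega V_\ell^\dagger\bigr)\leq\xi,\quad\ell=1,\ldots,m.
\]
\end{lemma}

\begin{proof}
Let $c=\log(|\mathcal X||\mathcal Y|)$. By uniform continuity there is a constant $C_\xi$ such that
\begin{equation}\label{eq:continuity}
|f(\omega)-f(\omega')|\leq\xi/2+C_\xi\|\omega-\omega'\|_2^2
\end{equation}
for all states, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Choose an integer $K\geq2$ with
\begin{equation}\label{eq:K}
\frac{1+c}{K-1}+\frac{C_\xi}K\leq\frac\xi2.
\end{equation}
Put $\eta=\frac12K^{-mK}$, $n_0=2K^{mK}$, and $k_s=K^s\lceil\eta n\rceil$ for $s=0,\ldots,mK$. Then $k_{mK}<n$.

Draw $J$ according to $\{p_j\}$ and, independently, a uniform ordering $\pi=(i_0,\ldots,i_{n-1})$ of the copies. On the state $\psi_J$, measure the copies $i_1,i_2,\ldots,i_{k_{mK}}$ with the two fixed measurements, and call the outcomes $(X_k,Y_k)$. The first $k_0$ of these copies are measured directly. \emph{Stage} $s\in\{1,\ldots,mK\}$ comprises the indices $k_{s-1}<k\leq k_s$. In this stage we apply $V_{\ell(s)}$ to each copy before measuring it, where $\ell(s)\equiv s\pmod m$. Write $X^k=(X_1,\ldots,X_k)$, and likewise $Y^k$.

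Let $\omega_k$ be the conditional state of the unmeasured copy $i_0$ given $(J,i_0,\ldots,i_k,X^k,Y^k)$. The sequence $\{\omega_k\}$ is a martingale of mean $\bar\omega$. In particular,
\begin{equation}\label{eq:martingale}
\Ex\|\omega_{k'}-\omega_k\|_2^2=\Ex\Tr\omega_{k'}^2-\Ex\Tr\omega_k^2,\qquad k\leq k'.
\end{equation}

Fix a stage $s$. Denote its outcomes by $(\mathbf X,\mathbf Y)$ and all earlier outcomes by $\mathbf Z$. Then
\begin{align*}
\sum_{k=k_{s-1}}^{k_s-1}\Ex f\bigl(V_{\ell(s)}\omega_kV_{\ell(s)}^\dagger\bigr)
&\stackrel{(a)}=\sum_{k=k_{s-1}}^{k_s-1}I\bigl(X_{k+1};Y_{k+1}\,\big|\,J,\pi,X^k,Y^k\bigr)\\
&\stackrel{(b)}\leq I(\mathbf X;\mathbf Y|J,\pi,\mathbf Z)\\
&\stackrel{(c)}\leq I(\mathbf X;\mathbf Y|J,\pi)+H(\mathbf Z)\\
&\stackrel{(d)}\leq\eta n+c\,k_{s-1}\leq(1+c)\,k_{s-1},
\end{align*}
where $(a)$ holds because exchanging $i_0$ and $i_{k+1}$ does not change the law of $\pi$; $(b)$ and $(c)$ follow from the chain rule; and $(d)$ follows from the Holevo bound, because given $(J,\pi)$ the pair $(\mathbf X,\mathbf Y)$ is distributed like the outcome of local measurements on $V_{\ell(s)}^{\otimes n}\psi_J$. The sum has $(K-1)k_{s-1}$ terms. Hence there is an index $\kappa_s$ with $k_{s-1}\leq\kappa_s<k_s$ and
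\begin{equation}\label{eq:good}
\Ex f\bigl(V_{\ell(s)}\omega_{\kappa_s}V_{\ell(s)}^\dagger\bigr)\leq\frac{1+c}{K-1}.
\end{equation}

Divide the stages into $K$ groups of $m$ consecutive ones. The quantity $\Ex\Tr\omega_k^2$ is nondecreasing in $k$ and lies in $[0,1]$. For some $u\in\{0,\ldots,K-1\}$ it therefore increases by at most $1/K$ between $k_{um}$ and $k_{(u+1)m}$. Let $\omega=\omega_{k_{um}}$. For each $\ell$ this group contains a stage $s$ with $\ell(s)=\ell$, and by \eqref{eq:martingale} this stage satisfies $\Ex\|\omega_{\kappa_s}-\omega\|_2^2\leq1/K$. The claim now follows from \eqref{eq:continuity}, \eqref{eq:K}, and \eqref{eq:good}.
\end{proof}

\subsection{Passing to the Limit}

Let $t_1,t_2,\ldots$ enumerate the rationals in $[-1,1]$. For each $m$, take $\eta$ from Lemma~\ref{le:single} with $\xi=1/m$, and apply Lemma~\ref{le:ensemble} with $\min\{\eta,1/m\}$. Since $\eta$ and $n_0$ do not depend on the unitaries, we may use $V_\ell=U_{t_\ell}$. We obtain a number $\gamma_m$ and a probability measure $\mu_m$ on the states of $\cH$ whose mean is within $1/m$ of $\rho$ and which satisfies
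\[
\int f\bigl(V_{m,\ell}\,\omega V_{m,\ell}^\dagger\bigr)\,d\mu_m(\omega)\leq\frac1m,\qquad
V_{m,\ell}=\rho^{it_\ell/2}+\gamma_m^{it_\ell}\Pi_0,\quad\ell\leq m.
\]
Along a subsequence, $\mu_m$ converges weakly to a probability measure $\mu$, and for every $\ell$ the unitary $V_{m,\ell}$ converges to some $V_{\infty,\ell}$. The mean of $\mu$ is $\rho$, and $\int f(V_{\infty,\ell}\,\omega V_{\infty,\ell}^\dagger)\,d\mu=0$ for every $\ell$.

Because the mean is $\rho$, $\mu$-almost every $\omega$ satisfies $\Pi_0\omega=0$. For such a state, $V_{\infty,\ell}\,\omega V_{\infty,\ell}^\dagger=\omega(t_\ell/2)$ in the notation of \eqref{eq:orbit}. Hence, almost surely, $\omega(t)$ equals the product of its marginals for all rational $t\in[-\frac12,\frac12]$. Both sides of this identity are analytic in $t$, so it holds for all real $t$. Thus $\mu$ is carried by the compact set $\cP(\rho)$, and its mean $\rho$ lies in the convex hull of that set.

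\section{Proof of Corollary~\ref{co:generic}}\label{app:generic}

We begin with an observation that does not need $\rho$ to be invertible. Let $\omega\in\cP(\rho)$. The spectral decomposition of $\rho$ gives a finite expansion
\[
\omega(t)=\sum_\nu e^{i\nu t}\omega_\nu,\qquad\rho\,\omega_\nu=e^\nu\omega_\nu\,\rho,\qquad\omega_{-\nu}=\omega_\nu^\dagger.
\]
The marginals $\alpha(t)$ and $\beta(t)$ are finite exponential sums too. We call the coefficient of the largest frequency of such a sum its \emph{leading coefficient}. If the sum is Hermitian for all $t$, then its largest frequency is nonnegative, and it is zero only if the sum is constant. Let $W$, $\alpha_+$, and $\beta_+$ be the leading coefficients of $\omega(t)$, $\alpha(t)$, and $\beta(t)$. From $\omega(t)=\alpha(t)\otimes\beta(t)$, and from $\rho W=e^\nu W\rho$ and its adjoint, we obtain
\begin{equation}\label{eq:leading}
W=\alpha_+\otimes\beta_+,\qquad[\rho,W^\dagger W]=[\rho,WW^\dagger]=0.
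\end{equation}

Now let $\rho$ satisfy the assumption of the corollary, and suppose that $G(\rho)=0$. The state $\rho$ is not maximally mixed, so by Theorem~\ref{th:main} some $\omega\in\cP(\rho)$ is not maximally mixed either. If $\omega(t)$ is constant, then $W=\omega$. Otherwise $\rho W=e^\nu W\rho$ with $\nu>0$, and taking determinants shows that the nonzero operator $W$ is singular. In both cases $W^\dagger W$ is a product of positive semidefinite operators and not a multiple of $\one$. The projector onto its top eigenspace has the form $P_A\otimes P_B$, differs from $0$ and $\one$, and commutes with $\rho$ by \eqref{eq:leading}. This contradiction proves that $G(\rho)>0$, and \eqref{eq:strict} follows from Proposition~\ref{pr:reduction}.

For the last claim fix ranks $p,q\geq1$ such that $x=d_A-p$ and $y=d_B-q$ are not both zero. The pairs $(P_A,P_B)$ of these ranks form a manifold of real dimension $2px+2qy$. For each pair, the Hermitian operators that commute with $P_A\otimes P_B$ form a subspace of codimension $2pq(d_Ad_B-pq)$. The codimension exceeds the dimension of the manifold, because $d_A,d_B\geq2$ and
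\[
pq(d_Ad_B-pq)-px-qy=px(q^2-1)+qy(p^2-1)+pqxy>0.
\]
The union of these subspaces is thus the smooth image of a manifold of dimension less than $(d_Ad_B)^2$, and it has measure zero. Being a cone, it meets the trace-one hyperplane in a set of measure zero. There are finitely many pairs of ranks, and the singular states also have measure zero.

\section{Proof of Theorem~\ref{th:qubits}}\label{app:qubits}

Suppose that $G(\rho)=0$ and that $\rho$ is not classical on one side. By Theorem~\ref{th:main}, $\rho$ is a mixture of elements of $\cP(\rho)$; in particular, $\rho^\Gamma\geq0$. We shall show that $S(\rho^\Gamma)>S(\rho)$, which contradicts Proposition~\ref{pr:transpose}.

For $\omega\in\cP(\rho)$ the product $\Tr\alpha(t)^2\,\Tr\beta(t)^2=\Tr\omega^2$ is constant. Both factors are real exponential sums, so their largest frequencies are nonnegative and add up to zero. Hence,
\begin{equation}\label{eq:purity}
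\Tr\alpha(t)^2\ \text{ and }\ \Tr\beta(t)^2\ \text{ are constant.}
\end{equation}

\subsection{Two Product Eigenvectors}

We first show that, in suitable local orthonormal bases, $\ket{00}$ and $\ket{11}$ are eigenvectors of $\rho$.

Let $\omega=\alpha\otimes\beta\in\cP(\rho)$. If $\alpha(t)$ is not constant, then $\Tr\alpha(t)=1$ and \eqref{eq:purity} give $\Tr\alpha_+=\Tr\alpha_+^2=0$. Thus $\alpha_+$ is nilpotent and, in a suitable basis, proportional to $\ket0\bra1$. The same holds for $\beta$. There are three cases.
\begin{itemize}
\item \underline{Neither marginal is constant.} Then $W\propto\ket{00}\bra{11}$, and the claim follows from \eqref{eq:leading}.
\item \underline{Exactly one marginal, say $\beta(t)$, is constant.} Let $Q$ be the support projector of $\beta$. By \eqref{eq:leading}, $\rho$ commutes with $\proj0\otimes Q$ and with $\proj1\otimes Q$. If $Q=\one$, then $\rho$ is classical on Alice's side, and otherwise on Bob's. This case is therefore excluded.
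\item \underline{Both marginals are constant.} Then $\rho$ commutes with $\alpha\otimes\beta$ and with its spectral projectors. If exactly one of $\alpha,\beta$ is pure, or exactly one is maximally mixed, then $\rho$ is classical on one side, which is excluded. If both are invertible and neither is maximally mixed, then the largest and the smallest eigenvalue of $\alpha\otimes\beta$ are simple, and their eigenvectors prove the claim. Otherwise $\omega$ is $\one/4$ or a pure product eigenstate of $\rho$.
\end{itemize}

We may thus assume that $\rho=c\one+\tau$, where $c\geq0$ and $\tau$ is a positive combination of pure product eigenstates of $\rho$. If an eigenspace of $\rho$ has dimension at least three, then $\rho$ is a linear combination of $\one$ and some $\proj\phi$. The Schmidt decomposition $\phi=x\ket{01}+y\ket{10}$ then proves the claim.

Suppose finally that all eigenspaces have dimension at most two. For each eigenvalue larger than $c$, the eigenprojector is a positive combination of pure product states. In a two-dimensional subspace the product vectors are the zeros of a quadratic form, so either all vectors are product vectors or, up to scalars, at most two are. A positive combination of two pure states is a rank-two projector only if they are orthogonal. Hence each of these eigenspaces has an orthonormal product basis, and $\tau$ is a combination of the projectors onto pairwise orthogonal vectors $a_j\otimes b_j$.

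If any two of the $a_j$ are parallel or orthogonal, then $\rho$ is classical on Alice's side. Otherwise, say, $a_1$ and $a_2$ are neither parallel nor orthogonal. Then $b_1\perp b_2$. Every other $a_j$ is nonorthogonal to $a_1$ or to $a_2$, so $b_j$ is orthogonal to $b_1$ or to $b_2$. Thus $\rho$ is classical on Bob's side. Both are excluded, and the claim is proved.

\subsection{A Relation between the Eigenvalues}

We can now write $\rho=\lambda_0\proj{00}+\lambda_1\proj{11}+M$, where $M$ acts on the span of $\ket{01}$ and $\ket{10}$ as
\[
M=\begin{pmatrix}p&z\\z&q\end{pmatrix}.
\]
Here $z\neq0$ because $\rho$ is not classical, and we have adjusted a phase so that $z>0$. We show that
\begin{equation}\label{eq:relation}
\sqrt{\lambda_0\lambda_1}>\max\{p,q\}.
\end{equation}

Since $z>0$, some $\omega=\alpha\otimes\beta\in\cP(\rho)$ satisfies
\begin{equation}\label{eq:sign}
\operatorname{Re}\bra{01}\omega\ket{10}=\operatorname{Re}(\alpha_{01}\beta_{10})>0.
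\end{equation}
Then $\bra{00}\omega\ket{11}=\alpha_{01}\beta_{01}\neq0$. It follows that $\lambda_0,\lambda_1>0$ and
\[
\alpha_{01}(t)\beta_{01}(t)=(\lambda_0/\lambda_1)^{it}\alpha_{01}\beta_{01}.
\]
In a product of exponential sums the largest frequencies add, and so do the smallest. Hence both factors are single exponentials:
\[
\alpha_{01}(t)=e^{i\nu_At}\alpha_{01},\qquad\beta_{01}(t)=e^{i\nu_Bt}\beta_{01},\qquad\nu_A+\nu_B=\log(\lambda_0/\lambda_1).
\]
By \eqref{eq:purity} and continuity, the diagonals of $\alpha(t)$ and $\beta(t)$ are therefore constant.

Let $N(t)=M^{it}N(0)M^{-it}$ be the block of $\omega(t)$ on the span of $\ket{01}$ and $\ket{10}$. If $M$ is singular, then $N(0)$ is a multiple of $M$, and $N(t)$ is constant. If $M$ is invertible, then it has distinct eigenvalues, and its eigenvectors have no zero entry. An off-diagonal entry of $N(0)$ in the eigenbasis of $M$ would then make the diagonal of $N(t)$ oscillate, so again $N(t)$ is constant. In particular $\alpha_{01}(t)\beta_{10}(t)$ is constant, and $\nu_A=\nu_B=\frac12\log(\lambda_0/\lambda_1)$.

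The component of $\omega(t)\ket{00}$ in the same span is $u(t)=(\alpha_{00}\beta_{10}(t),\,\alpha_{10}(t)\beta_{00})$. With $u=u(0)$, this vector equals both $e^{-i\nu_At}u$ and $\lambda_0^{-it}M^{it}u$. Hence $Mu=\sqrt{\lambda_0\lambda_1}\,u$, which implies
\[
\bigl(\sqrt{\lambda_0\lambda_1}-p\bigr)|u_1|^2=z\,\bar u_1u_2,\qquad
\bigl(\sqrt{\lambda_0\lambda_1}-q\bigr)|u_2|^2=z\,u_1\bar u_2.
\]
Now $u_1\bar u_2=\alpha_{00}\beta_{00}\,\alpha_{01}\beta_{10}$, and $\alpha_{00}\beta_{00}>0$ because $\alpha_{01}\beta_{01}\neq0$. By \eqref{eq:sign} both right-hand sides have positive real part. This proves \eqref{eq:relation}.

\subsection{Comparison of the Entropies}

Partial transposition moves the entry $z$ to the block spanned by $\ket{00}$ and $\ket{11}$. For every $s>0$,
\[
\det(\rho^\Gamma+s\one)-\det(\rho+s\one)=z^2\bigl[(\lambda_0+s)(\lambda_1+s)-(p+s)(q+s)\bigr]>0,
\]
where the inequality follows from $(\lambda_0+s)(\lambda_1+s)\geq(\sqrt{\lambda_0\lambda_1}+s)^2$ and \eqref{eq:relation}. For $x\geq0$ and $L\to\infty$ we have $\int_0^L\log(x+s)\,ds=-x\log x+x(1+\log L)+L\log L-L+o(1)$. Summing over the eigenvalues of the two states gives
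\[
S(\rho^\Gamma)-S(\rho)=\int_0^\infty\log\frac{\det(\rho^\Gamma+s\one)}{\det(\rho+s\one)}\,ds>0,
\]
which is the desired contradiction.

\section{Proof of Theorem~\ref{th:large}}\label{app:large}

Let $d$ be large, and put $L=\log d$, $m=\lceil L^5\rceil$, and $K=md$.

\subsection{Construction}

We first show that there are $m$ orthonormal bases of $\mathbb C^d$ whose vectors $a_1,\ldots,a_K$ satisfy
\begin{equation}\label{eq:flat}
\frac1K\sum_{w=1}^K\bigl(d\bra{a_w}\alpha\ket{a_w}-L\bigr)_+\leq\frac4{L^2}\qquad\text{for every state }\alpha.
\end{equation}
By convexity it suffices to consider $\alpha=\proj v$. Choose the bases independently from the Haar measure. The left-hand side is then $\frac1m\sum_{j=1}^m\varphi(U_jv)$, where the $U_j$ are independent Haar unitaries and $\varphi(v)=\sum_x(|v_x|^2-L/d)_+$. On the unit sphere $\varphi$ is $2$-Lipschitz, and its mean is
\[
d\int_{L/d}^1(1-u)^{d-1}\,du=(1-L/d)^d\leq1/d.
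\]
By L\'evy's lemma, $\varphi(U_jv)$ is sub-Gaussian with variance parameter $O(1/d)$. For a fixed $v$ and $\epsilon=L^{-2}$, the average therefore exceeds $1/d+\epsilon$ with probability at most $e^{-c_1md\epsilon^2}\leq e^{-c_1dL}$, where $c_1>0$ is universal. The sphere has an $\epsilon$-net of at most $(3L^2)^{2d}$ points. For large $d$ the union bound over the net is less than one. Some choice of bases thus gives an average of at most $1/d+3\epsilon\leq4/L^2$ for every $v$.

Fix such bases, and define the separable state
\[
\rho_d=\frac1K\sum_{w=1}^K\proj{a_w}\otimes\proj{a_w}.
\]
Its marginals are maximally mixed, and $S(\rho_d)\leq\log K$.

\subsection{One Copy}

Let $W$ be uniform on $\{1,\ldots,K\}$, and let $\Theta$ be the transcript of an LOCC measurement on $a_W\otimes a_W$. We show that
\begin{equation}\label{eq:iota}
I(W;\Theta)\leq\iota,\qquad\iota=2\log(2L)+64.
\end{equation}
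As in \cite{B99}, we stop the protocol when a likelihood first crosses a threshold. Let $Q$ be the law of the transcript on the maximally mixed input. If $\alpha_k\otimes\beta_k$ is the measurement operator of the first $k$ outcomes, put
\[
f_k(w)=\frac{d\bra{a_w}\alpha_k\ket{a_w}}{\Tr\alpha_k},\qquad g_k(w)=\frac{d\bra{a_w}\beta_k\ket{a_w}}{\Tr\beta_k}.
\]
Under $Q$ both sequences are martingales that start at $1$ and lie in $[0,d]$, and each step changes at most one of them. Given $W=w$, the first $k$ outcomes have density $f_k(w)g_k(w)$ with respect to $Q$. Denote the final values by $f(w)$ and $g(w)$.

Let $\tau_w$ be the first time at which $f_k(w)$ or $g_k(w)$ exceeds $2L$, and $\tau_w=\infty$ if there is none. Then
\begin{align*}
\Pr[\tau_W<\infty]
&=\frac1K\sum_w\Ex_Q\bigl[f_{\tau_w}(w)\,g_{\tau_w}(w);\,\tau_w<\infty\bigr]\\
&\stackrel{(a)}\leq\frac{4L}K\sum_w\Ex_Q\bigl[(f_{\tau_w}(w)-L)_++(g_{\tau_w}(w)-L)_+;\,\tau_w<\infty\bigr]\\
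&\stackrel{(b)}\leq\frac{4L}K\sum_w\Ex_Q\bigl[(f(w)-L)_++(g(w)-L)_+\bigr]
\stackrel{(c)}\leq\frac{32}L,
\end{align*}
where $(a)$ holds because at time $\tau_w$ one factor is still at most $2L$, and because $x\leq2(x-L)$ for $x\geq2L$; $(b)$ follows from optional stopping for nonnegative submartingales; and $(c)$ follows from \eqref{eq:flat}. Consequently,
\[
I(W;\Theta)\leq\Ex\log\bigl[f(W)g(W)\bigr]\leq2\log(2L)+2L\Pr[\tau_W<\infty]\leq\iota.
\]

\subsection{Many Copies}

Now let $\Theta$ be the transcript of an LOCC measurement on $\rho_d^{\otimes n}$, and let $W^n$ be the independent labels of the copies. Given all labels but the $i$-th, the parties could prepare the other copies themselves, an argument taken from \cite{DLT02}. Hence \eqref{eq:iota} gives
\[
I(W^n;\Theta)\leq\sum_{i=1}^nI\bigl(W_i;\Theta\,\big|\,(W_j)_{j\neq i}\bigr)\leq n\iota.
\]
Let $P$ be the law of $\Theta$. Define $Q$, $f$, and $g$ as above, with $d^n$ in place of $d$ and $a_{w_1}\otimes\cdots\otimes a_{w_n}$ in place of $a_w$. As in interactive testing against independence \cite{XK13}, the mutual information also bounds the divergence:
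\[
I(W^n;\Theta)+D(P\|Q)\stackrel{(a)}=\Ex\log f(W^n)+\Ex\log g(W^n)\stackrel{(b)}\leq2I(W^n;\Theta),
\]
where $(a)$ holds because $fg$ is the conditional density of $\Theta$ with respect to $Q$; and $(b)$ follows from Gibbs' inequality, because for each transcript $K^{-n}f$ and $K^{-n}g$ are probability mass functions on the labels. Thus $D(P\|Q)\leq n\iota$.

Let $T$ be an LOCC test with $\Tr T\rho_d^{\otimes n}\geq\frac12$. Under $Q$ it accepts with probability $d^{-2n}\Tr T$, and data processing gives
\[
n\iota\geq\tfrac12\log\bigl(d^{2n}/\Tr T\bigr)-\log2.
\]
Hence $G(\rho_d)\geq2\log d-S(\rho_d)-2\iota=I(\rho_d)-2\iota$. By Proposition~\ref{pr:reduction},
\[
\Delta^\infty(\rho_d)\geq I(\rho_d)-2\iota\qquad\text{and}\qquad R(\rho_d)\leq2\iota.
\]
The theorem follows, because $I(\rho_d)\geq\log d-\log m$ and both $\iota$ and $\log m$ are $O(\log\log d)$.

\begin{thebibliography}{99}
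\small

\bibitem{OHHH02} J.~Oppenheim, M.~Horodecki, P.~Horodecki, and R.~Horodecki, ``Thermodynamical approach to quantifying quantum correlations,'' \emph{Phys. Rev. Lett.}, vol.~89, 180402, 2002.

\bibitem{H03} M.~Horodecki, K.~Horodecki, P.~Horodecki, R.~Horodecki, J.~Oppenheim, A.~Sen(De), and U.~Sen, ``Local information as a resource in distributed quantum systems,'' \emph{Phys. Rev. Lett.}, vol.~90, 100402, 2003.

\bibitem{SS02} A.~Sen(De) and U.~Sen, ``Can there be quantum correlations in a mixture of two separable states?'' arXiv:quant-ph/0203007.

\bibitem{H05} M.~Horodecki, P.~Horodecki, R.~Horodecki, J.~Oppenheim, A.~Sen(De), U.~Sen, and B.~Synak-Radtke, ``Local versus nonlocal information in quantum-information theory: Formalism and phenomena,'' \emph{Phys. Rev. A}, vol.~71, 062307, 2005.

\bibitem{D05} I.~Devetak, ``Distillation of local purity from quantum states,'' \emph{Phys. Rev. A}, vol.~71, 062303, 2005.

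\bibitem{SHH04} B.~Synak, K.~Horodecki, and M.~Horodecki, ``Bounds on localisable information via semidefinite programming,'' arXiv:quant-ph/0405149.

\bibitem{DW04} I.~Devetak and A.~Winter, ``Distilling common randomness from bipartite quantum states,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, pp.~3183--3196, 2004.

\bibitem{LRWW23} L.~Lami, B.~Regula, X.~Wang, and M.~M. Wilde, ``Upper bounds on the distillable randomness of bipartite quantum states,'' arXiv:2212.09073.

\bibitem{W26} M.~M. Wilde, ``Entanglement-of-formation potentials for feedback-assisted classical communication and randomness distillation,'' arXiv:2610.04831.

\bibitem{RMWS25} L.~Rossetti, S.~Mancini, A.~Winter, and J.~Schindler, ``Observational entropy of quantum correlations and entanglement,'' arXiv:2510.10058.

\bibitem{Hir52} I.~I. Hirschman, ``A convexity theorem for certain groups of transformations,'' \emph{J. Analyse Math.}, vol.~2, pp.~209--218, 1952.

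\bibitem{SBT17} D.~Sutter, M.~Berta, and M.~Tomamichel, ``Multivariate trace inequalities,'' \emph{Commun. Math. Phys.}, vol.~352, pp.~37--58, 2017.

\bibitem{RT12} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2012.

\bibitem{BH16} F.~G. S.~L. Brand\~ao and A.~W. Harrow, ``Product-state approximations to quantum states,'' \emph{Commun. Math. Phys.}, vol.~342, pp.~47--80, 2016.

\bibitem{GP99} N.~Gisin and S.~Popescu, ``Spin flips and quantum information for antiparallel spins,'' \emph{Phys. Rev. Lett.}, vol.~83, pp.~432--435, 1999.

\bibitem{HLSW04} P.~Hayden, D.~Leung, P.~W. Shor, and A.~Winter, ``Randomizing quantum states: Constructions and applications,'' \emph{Commun. Math. Phys.}, vol.~250, pp.~371--391, 2004.

\bibitem{AHH09} A.~Ambainis, A.~W. Harrow, and M.~B. Hastings, ``Random tensor theory: Extending random matrix theory to random product states,'' arXiv:0910.0472.

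\bibitem{Wilde17} M.~M. Wilde, \emph{Quantum Information Theory}, 2nd~ed. Cambridge University Press, 2017.

\bibitem{ZHSL98} K.~\.Zyczkowski, P.~Horodecki, A.~Sanpera, and M.~Lewenstein, ``Volume of the set of separable states,'' \emph{Phys. Rev. A}, vol.~58, pp.~883--892, 1998.

\bibitem{B99} C.~H. Bennett, D.~P. DiVincenzo, C.~A. Fuchs, T.~Mor, E.~Rains, P.~W. Shor, J.~A. Smolin, and W.~K. Wootters, ``Quantum nonlocality without entanglement,'' \emph{Phys. Rev. A}, vol.~59, pp.~1070--1091, 1999.

\bibitem{DLT02} D.~P. DiVincenzo, D.~W. Leung, and B.~M. Terhal, ``Quantum data hiding,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp.~580--598, 2002.

\bibitem{XK13} Y.~Xiang and Y.-H. Kim, ``Interactive hypothesis testing against independence,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\end{thebibliography}

\end{document}
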